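\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\tw}{tw}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Stable and divisorial gonality\\ are fixed parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the stable gonality and the divisorial gonality of a multigraph can both be computed exactly by FPT algorithms, with the gonality as parameter. For every fixed $k$, graphs of stable gonality at most $k$ are recognized in linear time, and an optimal morphism to a tree is constructed in polynomial time. Even membership in XP had been open. For divisors, we prove more generally that the existence of a divisor of degree $k$ and rank at least $r$ is FPT in $k$, on finite graphs and on metric graphs with integer edge lengths given in unary. The first algorithm rests on a description of stable gonality in monadic second order logic. The second combines a rigidity property of integer valued harmonic functions with graph reduction and integer linear programming.
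\end{abstract}

\section{Introduction}

\paragraph*{Computing a parameter}
Treewidth owes much of its usefulness to Bodlaender's theorem \cite{Bod}: for fixed $k$, one can decide in linear time whether a graph has treewidth at most $k$, and find a decomposition if it has. This paper proves fixed parameter tractability (FPT) for the two main notions of \emph{gonality}, a measure of tree-likeness that comes from algebraic geometry.

\paragraph*{Two notions of gonality}
The gonality of an algebraic curve is the least degree of a non-constant map to the projective line, and also the least degree of a divisor of positive rank. On a multigraph $G$ these descriptions give different parameters. The \emph{stable gonality} $\sgon(G)$ of Cornelissen, Kato and Kool \cite{CKK} is the least degree of a finite harmonic morphism from a refinement of $G$ to a tree. The \emph{divisorial gonality} $\dgon(G)$ of Baker \cite{Baker} is the least degree of a divisor of positive rank in the chip-firing theory of Baker and Norine \cite{BN}. Both are at least the treewidth $\tw(G)$ \cite{DG}.

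Bodlaender, Cornelissen and van der Wegen \cite{BCW} found that several flow, orientation and domination problems that are hard for treewidth are FPT for stable gonality, when a morphism is supplied with the input. Their first open problem asks whether stable gonality itself is FPT, and whether such a morphism can be found efficiently. The same question for divisorial gonality is asked in \cite[\S 6]{BWZ}.

\paragraph*{The problems}
In both problems below, the parameter is $k$.

\begin{verse}
{\sc Stable Gonality}\\
{\bf Given:} Connected multigraph $G$; integer $k\geq 1$\\
{\bf Question:} Is $\sgon(G)\leq k$?
\end{verse}

\begin{verse}
{\sc Divisor Existence}\\
{\bf Given:} Connected multigraph $G$; integers $1\leq r\leq k$\\
{\bf Question:} Does $G$ have a divisor of degree $k$ and rank at least $r$?
\end{verse}

The second is the basic existence question of Brill--Noether theory. For $r=1$ it asks whether $\dgon(G)\leq k$.

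\paragraph*{Known results}
Both problems are NP-hard \cite{GSW}, the second for every fixed $r$ \cite{MT}. Graphs of gonality two, in either sense, can be recognized in quasilinear time \cite{BBCW}. Trying all effective divisors puts {\sc Divisor Existence} in XP, cf.\ \cite{GSW}. Groot Koerkamp and van der Wegen \cite{GW} compute the stable gonality of a graph with $n$ vertices and $m$ edges in time $(1.33n)^n m^m(n+m)^{O(1)}$, and ask whether it is in XP. The related parameter tree-partition-width can be approximated in polynomial time, which suffices for the applications in \cite{BCW}, but computing it exactly is $\mathrm{W}[t]$-hard for all $t$ \cite{BGJ}.

\paragraph*{Main results: gonality is fixed parameter tractable}
We write $|G|$ for the total number of vertices and edges, and $\xi$ for a suitable computable function.

\begin{theorem}\label{thm:sgon}
{\sc Stable Gonality} can be solved in time $\xi(k)\cdot|G|$. If the answer is yes, then a refinement of $G$ with a finite harmonic morphism of degree at most $k$ to a tree can be constructed in time $\xi(k)\cdot|G|^{O(1)}$.
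\end{theorem}

\begin{theorem}\label{thm:dgon}
{\sc Divisor Existence} can be solved, and a divisor found if there is one, in time $\xi(k)\cdot|G|^{O(1)}$. In particular, divisorial gonality is fixed parameter tractable.
\end{theorem}

\begin{corollary}\label{cor:metric}
The existence of a divisor of degree $k$ and rank at least $r$ on a metric graph, with integer edge lengths given in unary, is fixed parameter tractable in $k$.
\end{corollary}

Theorem \ref{thm:sgon} is proved in Section \ref{sec:sgon}. We show that the degree of a morphism can be read off from local labels on a subdivision of $G$, and that, given the labels, the tree can be built greedily. Hence no quantifier over trees is needed, and Courcelle's theorem applies.

This approach fails for divisors, because the answer depends on the lengths of paths. A chain of three cycles, for instance, has divisorial gonality two only if the two arcs of the middle cycle are equally long. We prove Theorem \ref{thm:dgon} by reducing $G$ to a graph that consists of boundedly many long paths with parallel edges. Section \ref{sec:transform} gives the transformations, and Section \ref{sec:alg} the algorithm. The overall pattern is that of reduction algorithms for graphs of small treewidth, cf.\ \cite{BF}, except that the replacement graphs carry unbounded integers.

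\section{Preliminaries}

\subsection{Conventions and notations}
A graph is a finite multigraph. The input graph $G$ is connected, has at least one edge, and has no loops. Loops can be subdivided without changing the stable gonality, and are ignored in the divisor theory of finite graphs. We write $E(A,B)$ for the edges between $A$ and $B$, and $\delta(A)$ for the edges with exactly one end in $A$. Except in the proof of Corollary \ref{cor:metric}, intervals $[a,b]$ consist of integers and functions on vertices are integer valued. \emph{Bounded} means bounded by a computable function of $k$.

\subsection{Morphisms and divisors}

\paragraph*{Stable gonality}
A \emph{finite morphism} from a graph $H$ to a tree $T$ is a graph homomorphism $\phi$ together with a positive integer \emph{index} $\iota(e)$ for each edge $e$ of $H$. As in \cite{BCW}, trees have \emph{nodes} and \emph{arcs}. The index of a vertex $v$ in the direction of an arc $a$ at $\phi(v)$ is the total index of the edges at $v$ that map to $a$. The morphism is \emph{harmonic} if, for every $v$, this number is independent of $a$. It is then denoted $m(v)$. The sum of $m(v)$ over the preimage of a node is the same for all nodes, and is called the \emph{degree}. A \emph{refinement} of $G$ is a subdivision of $G$ with trees attached to its vertices, and $\sgon(G)$ is the least degree of a finite harmonic morphism from a refinement of $G$ to a tree.

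\paragraph*{Divisors}
A \emph{divisor} $D$ places an integer number $D(v)$ of \emph{chips} on each vertex. Its \emph{degree} is the total number of chips, and it is \emph{effective} if $D\geq0$. For a function $f$ on $V(G)$, put
\[ \Delta f(v)=\sum_{vu\in E(G)}\bigl(f(u)-f(v)\bigr).\]
The divisors $D$ and $D+\Delta f$ are \emph{equivalent}, written $D\sim D+\Delta f$. We write $D\succeq0$ if $D$ is equivalent to an effective divisor. We say that $D$ \emph{reaches} $v$ if $D-v\succeq0$, and that $D$ has \emph{rank at least $r$} if $D-A\succeq0$ for all effective $A$ of degree $r$.

The \emph{slope} of $f$ on an edge $uv$ is $|f(u)-f(v)|$. We call $f$ \emph{harmonic on} a set $U$ if $\Delta f=0$ on $U$, and \emph{valid} for $D$ if $D+\Delta f\geq0$. We often use the observation
\begin{equation}\label{eq:max}
f(v)\geq f'(v)\quad\Longrightarrow\quad \Delta\max(f,f')(v)\geq\Delta f(v).
\end{equation}
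The next lemma is standard, cf.\ \cite{DG}.

\begin{lemma}\label{lem:basic}
Let $D$ be effective of degree at most $k$, and let $f,f'$ be valid for $D$. Then $\max(f,f')$ is valid, and in particular $\max(f,\theta)$ is valid for every $\theta\in\Z$. All slopes of $f$ are at most $k$, and $f(u)=f(v)$ if $u$ and $v$ are joined by $k+1$ edge-disjoint paths.
\end{lemma}

\begin{proof}
The first part follows from \eqref{eq:max}. For $A=\{v\mid f(v)>\theta\}$, the slopes of $f$ on $\delta(A)$ are positive, and their sum is $-\sum_{v\in A}\Delta f(v)\leq\sum_{v\in A}D(v)\leq k$. This gives the second part.
\end{proof}

\subsection{Results from the literature}
We use two lower bounds. The second is a special case of the bound by the scramble number.

\begin{theorem}[van Dobben de Bruyn and Gijswijt \cite{DG}]\label{thm:tw}
We have $\tw(G)\leq\sgon(G)$ and $\tw(G)\leq\dgon(G)$.
\end{theorem}

\begin{theorem}[Harp, Jackson, Jensen and Speeter {\cite[Thm.\ 4.1]{HJJS}}]\label{thm:sn}
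Suppose that $G$ has $k+1$ disjoint connected vertex sets such that $|\delta(A)|>k$ whenever $A$ contains one of them and is disjoint from another. Then $\dgon(G)>k$.
\end{theorem}

We also use three algorithms. In time $\xi(k)|G|$, one can find a tree decomposition of width at most $k$ or conclude that none exists \cite{Bod}. Given such a decomposition, a monadic second order sentence of bounded length, with quantifiers over sets of vertices and sets of edges, can be evaluated in time $\xi(k)|G|$, and witnesses for its leading existential quantifiers can be found \cite{Cou,ALS}. Integer linear programming is FPT in the number of variables \cite{Len}.

\section{An algorithm for {\sc Stable Gonality}}\label{sec:sgon}

\paragraph*{Sweeps}
We replace morphisms by a process that resembles the cleaning of a graph with brushes \cite{MNP}.

\begin{definition}
A \emph{$k$-labelling} of $G$ consists of an orientation of some of the edges (the others are \emph{flat}), an index $\iota(e)\in[1,k]$ for each oriented edge, a capacity $m(v)\in[1,k]$ for each vertex, and an effective divisor $D$ of degree at most $k$, such that
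\begin{equation}\label{eq:cap}
m(v)\leq D(v)+\sum_{e\text{ oriented towards }v}\iota(e)\qquad\text{for all }v.
\end{equation}
A non-empty set $X\subseteq R\subseteq V(G)$ is \emph{removable from $R$} if
\begin{enumerate}
\item the edges within $X$ are flat, and those between $X$ and $R\setminus X$ are oriented away from $X$;
\item for each $v\in X$ and each component $C$ of $G[R\setminus X]$, the edges from $v$ to $C$ have total index at most $m(v)$.
\end{enumerate}
A \emph{$k$-sweep} is a $k$-labelling with a partition of $V(G)$ into \emph{classes} $X_1,\dots,X_q$ such that each $X_i$ is removable from $X_i\cup\dots\cup X_q$.
\end{definition}

\begin{lemma}\label{lem:subdiv}
If $G$ has a $k$-sweep, then so has every subdivision of $G$. If some subdivision of $G$ has a $k$-sweep, then so has a subdivision with at most $k$ new vertices.
\end{lemma}

\begin{proof}
Suppose we subdivide an edge $e=uv$ by a vertex $x$. If $e$ is oriented from $u$ to $v$, give both new edges the direction and index of $e$, put $m(x)=\iota(e)$, and insert the class $\{x\}$ just before the class of $v$. If $e$ is flat, orient both new edges towards $x$ with index $1$, put $m(x)=1$, and make $\{x\}$ the last class. Both operations give a $k$-sweep.

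For the second statement, it suffices to suppress a new vertex $x$ with $D(x)=0$. By \eqref{eq:cap}, $x$ has an incoming edge $ux$. If there are two, choose $u$ in the earliest possible class. Let $v$ be the other neighbour of $x$. Its class is not earlier than that of $u$. Replace the path $uxv$ by an edge $uv$. Make it flat if $u$ and $v$ are in the same class, and otherwise orient it towards $v$ with index $\iota(ux)$. Drop the class of $x$ if it has become empty.

If $xv$ was oriented towards $v$, then $\iota(xv)\leq m(x)\leq\iota(ux)$, so \eqref{eq:cap} still holds. A set $X_i\cup\dots\cup X_q$ that contains $u$ also contained $x$, so no components of such a set are merged. Finally, if $v$ is in a later class than $u$, then $x$ and $v$ were in one component of the union of the classes after that of $u$. Thus all classes remain removable.
\end{proof}

\paragraph*{From morphisms to sweeps and back}
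The next two lemmas are close to the normal form for morphisms in \cite{GW}. The way of restoring harmonicity in Lemma \ref{lem:tomorph} is taken from that paper.

\begin{lemma}\label{lem:tosweep}
If $\sgon(G)\leq k$, then some subdivision of $G$ has a $k$-sweep.
\end{lemma}

\begin{proof}
Let $\phi\colon H\to T$ be a finite harmonic morphism of degree at most $k$, where $H$ is a subdivision $G^*$ of $G$ with trees attached. Choose a root $t_0$ of $T$. Orient the edges of $G^*$ away from the root, keep the numbers $\iota(e)$ and $m(v)$, and divide $V(G^*)$ into classes according to the depth of the image. A connected set of vertices of depth more than $i$ maps into the subtree of a single node of depth $i+1$. The edges from a vertex $v$ of depth $i$ to such a set therefore map to one arc, and have total index at most $m(v)$. So the classes are removable.

Define $D\geq0$ by equality in \eqref{eq:cap}. We have to bound its degree. If $\phi(v)=t_0$, then $D(v)=m(v)$. Otherwise $D(v)$ is the total index of the edges $e\notin E(G^*)$ at $v$ that map to the arc from $\phi(v)$ to its parent. Each such $e$ separates a tree $H_e$ from $G^*$. Let $n_e(t)$ be the sum of $m(u)$ over the vertices $u$ of $H_e$ with $\phi(u)=t$. By harmonicity, $n_e$ has the same value at both ends of every arc other than $\phi(e)$, while its value at the parent of $\phi(v)$ is $n_e(\phi(v))+\iota(e)$. Hence $n_e(t_0)\geq\iota(e)$. The trees $H_e$ are disjoint, so $\deg D\leq\sum_{\phi(u)=t_0}m(u)\leq k$.
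\end{proof}

\begin{lemma}\label{lem:tomorph}
From a $k$-sweep of $G$, one can construct in polynomial time a finite harmonic morphism of degree at most $k$ from a refinement of $G$ to a tree.
\end{lemma}

\begin{proof}
Subdivide the flat edges as in Lemma \ref{lem:subdiv}, so that none remain. Raise the capacities until equality holds in \eqref{eq:cap}. We build a rooted tree $T$ whose nodes are vertex sets, starting from the root $V(G)$. For a node $C$, let $X_i$ be the first class that meets $C$. Map the vertices of $C\cap X_i$ to $C$, and let the components of $G[C\setminus X_i]$ be the children of $C$.

If $e$ is oriented from $u$ to $v$, then the image of $v$ is a proper descendant of that of $u$. Subdivide $e$ so that it maps onto the path between these nodes. Give the new edges index $\iota(e)$ and the new vertices capacity $\iota(e)$. The index of any vertex $x$ in the direction of any arc $a$ is now at most $m(x)$. If it falls short by $d>0$, attach to $x$ a copy of the branch of $T$ that starts with $a$, with index $d$ on all its edges. The resulting morphism is harmonic.

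An attached copy contains a preimage of the root only if $a$ leads to a parent. This happens only at vertices $v\notin X_1$ of $G$, with $d=D(v)$. The other preimages of the root are the vertices $v\in X_1$, for which $m(v)=D(v)$. So the degree is $\deg D\leq k$.
\end{proof}

\paragraph*{Eliminating the partition}

\begin{lemma}\label{lem:greedy}
A $k$-labelling extends to a $k$-sweep if and only if every non-empty $R\subseteq V(G)$ has a subset that is removable from $R$. In that case, the sweep can be found in polynomial time.
\end{lemma}

\begin{proof}
Given a sweep, let $X_i$ be the first class that meets $R$. Each component of $G[R\setminus X_i]$ lies in a component of $G[X_{i+1}\cup\dots\cup X_q]$, so $R\cap X_i$ is removable from $R$. Conversely, we get a sweep by starting from $V(G)$ and repeatedly taking away any removable set.

To find a set removable from $R$, start with $X=R$. Delete a vertex from $X$ as long as there is one that has an incoming edge from $R$, has a flat edge to $R\setminus X$, or violates condition 2. No vertex of a removable set is ever deleted, and the final set $X$ is removable if it is non-empty.
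\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sgon}]
Let $G_k$ be obtained by placing $2k+1$ new vertices on each edge of $G$. It is simple and bipartite. By Lemmas \ref{lem:subdiv}--\ref{lem:tomorph}, $\sgon(G)\leq k$ if and only if $G_k$ has a $k$-sweep. In that case $\tw(G_k)\leq\sgon(G_k)\leq k$, so we reject if the treewidth of $G_k$ exceeds $k$.

A $k$-labelling is described by boundedly many sets of vertices and edges, with orientations given relative to a bipartition. Condition \eqref{eq:cap} and removability only involve connectivity and comparisons of sums of positive integers with constants up to $k$. Thus the statement ``there is a $k$-labelling for which every non-empty set has a removable subset'' is a monadic second order sentence, computable from $k$. By Lemma \ref{lem:greedy}, evaluating it on $G_k$ decides the problem. If it holds, we obtain a labelling, and Lemmas \ref{lem:greedy} and \ref{lem:tomorph} give the morphism.
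\end{proof}

\section{Transformations of divisor problems}\label{sec:transform}

From now on, $k$ and $r$ are fixed, and we put $w=2(k+1)k^4$.

\subsection{A high level overview}
A large graph of bounded gonality contains many components attached to one small set, or a long thin part, which we call a wire. In the first case we delete a component.

Most of the work concerns wires. On a suitable part of a wire there is essentially only one harmonic function $h$ with small slopes. Chips can therefore travel far along the wire only in identical packets, which follow the levels of $h$. We replace a stretch of the wire by a cable: a path with parallel edges that carries the packets in the same way.

The stretch has to be chosen with care, for two reasons. It may contain vertices that are hard to reach, and it may hold chips that never leave but whose local moves allow chips elsewhere to move. We choose a stretch that spans few levels, so that its vertices are reached whenever the vertices on both sides are. We also make sure that whatever chips can do in it, they can do equally well in another stretch.

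\subsection{Targets and parallel components}

\begin{definition}
An \emph{instance} $(G,S)$ is a connected graph with a set $S$ of vertices, called \emph{targets}. A \emph{solution} is an effective divisor $D$ of degree at most $k$ such that $D-A\succeq0$ for every effective $A$ of degree $r$ supported on $S$. Two instances are \emph{equivalent} if both or neither have a solution.
\end{definition}

Adding chips does not lower the rank, so {\sc Divisor Existence} is the case $S=V(G)$.

\begin{lemma}\label{lem:targets}
Let $S'\subseteq S$. If every effective divisor of degree at most $k$ that reaches all of $S'$ also reaches all of $S$, then $(G,S)$ and $(G,S')$ have the same solutions.
\end{lemma}

\begin{proof}
If $S'$ is empty, the zero divisor shows that $S$ is empty. Otherwise, let $D$ be a solution of $(G,S')$, and let $A$ be effective of degree $r$ on $S$. We use induction on the number of chips of $A$ outside $S'$. Write $A=A_0+v$ with $A_0\geq0$ and $v\notin S'$. By induction, $D-A_0$ reaches all of $S'$. It is therefore equivalent to an effective divisor, and reaches $v$.
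\end{proof}

Let $C$ be a component of $G-Y$ whose set of neighbours is exactly $Y$. Its \emph{signature} is the set of effective divisors $A$ of degree at most $k$ on $Y$ such that, for every target $v\in C$, some function $g$ that vanishes outside $C$ satisfies $A+\Delta g\geq v$.

\begin{lemma}\label{lem:parallel}
Let $C_0,\dots,C_{k+1}$ be distinct components of $G-Y$, all with set of neighbours $Y$ and with the same signature. Then $(G,S)$ is equivalent to $(G-C_0,S\setminus C_0)$, and every solution of the latter is a solution of the former.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, valid functions are constant on $Y$ in both graphs. We normalize them to vanish on $Y$. Let $D$ be effective of degree at most $k$ on $G$. It has finitely many valid functions, and their maximum $f_0$ is valid. After replacing $D$ by $D+\Delta f_0$, every valid function $f$ satisfies $f\leq0$.

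Suppose that $D$ reaches $S\setminus C_0$, and choose $i\geq1$ such that $D$ has no chips on $C_i$. Let $v\in C_i$ be a target, and let $D+\Delta f\geq v$. Let $g$ equal $f$ on $C_i$ and $0$ elsewhere. Since $f\leq0$, we have $D|_Y+\Delta g\geq v$. So $D|_Y$ is in the signature of $C_i$, hence in that of $C_0$, and $D$ reaches the targets in $C_0$. By Lemma \ref{lem:targets}, we may drop these targets.

A solution on $G-C_0$ is a solution on $G$, as valid functions can be extended by zero. Conversely, take a solution $D$ on $G$, normalized as above, and restrict $D$ and its valid functions $f$ to $G-C_0$. Since $f\leq0$, this does not decrease $D+\Delta f$ at any remaining vertex.
\end{proof}

\subsection{Cables}
Let $h$ be harmonic on a non-empty set $M\subsetneq V(G)$, and let $B$ be the set of vertices of $M$ with a neighbour outside $M$. On each edge of $G[M]$, send an amount of flow equal to the slope of $h$, towards the end where $h$ is larger. This flow is acyclic and is conserved on $M\setminus B$. Decompose it into paths of value one with both ends in $B$.

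The \emph{cable} $C$ of $(M,h)$ consists of $B$ and new vertices $z_\tau$, at most one for each $\tau\in\Z$. For each path of the decomposition, say from $u$ to $v$, it has a separate set of edges forming the path
\[ u,\ z_{h(u)+1},\ \dots,\ z_{h(v)-1},\ v.\]
Moreover, each $v\in B$ is joined to $z_{h(v)}$ by $k+1$ parallel edges. We only include those $z_\tau$ that meet an edge. Let $G_{M,h}$ be obtained from $G$ by replacing $G[M]$ by $C$, keeping the edges of $\delta(M)$. Put $h(z_\tau)=\tau$.

Write $\Delta_M$ and $\Delta_C$ for the operator $\Delta$ in $G[M]$ and in $C$. At $v\in B$, both $\Delta_Mh$ and $\Delta_Ch$ equal the number of paths that start at $v$ minus the number that end there. So, in $G_{M,h}$, the function $h$ is harmonic on the cable.

Suppose $u,v\in B$ are connected in $G[M]$. For $h(u)\leq\tau<h(v)$, some path of the decomposition passes from a value at most $\tau$ to a larger value. Hence $u$ and $v$ are connected in $C$. Each $z_\tau$ is connected to $B$, so $G_{M,h}$ is connected.

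\begin{lemma}\label{lem:cable}
If $S\cap M=\emptyset$, then every solution of $(G_{M,h},S)$ yields a solution of $(G,S)$.
\end{lemma}

\begin{proof}
Let $q_\tau$ be the number of paths through $z_\tau$, and let $q_\tau=0$ if $z_\tau$ is absent. Put $h_\tau=\max(h,\tau)$, and define a divisor on $M$ by
\[ P_\tau=\Delta_Mh_\tau-(\Delta_Ch_\tau)|_B.\]
Outside $B$, the divisor $\Delta_Ch_\tau$ consists of $q_\tau$ chips on $z_\tau$. So $\deg P_\tau=q_\tau$.

We check that $P_\tau\geq0$. On $M\setminus B$ this follows from \eqref{eq:max}. Let $v\in B$. If $h(v)>\tau$, then $\Delta_Mh_\tau(v)\geq\Delta_Mh(v)=\Delta_Ch(v)=\Delta_Ch_\tau(v)$. If $h(v)<\tau$, then $\Delta_Mh_\tau(v)\geq0=\Delta_Ch_\tau(v)$. If $h(v)=\tau$, then $\Delta_Mh_\tau(v)$ is the flow out of $v$, which is at least the number $\Delta_Ch_\tau(v)$ of paths that start at $v$. In particular, $P_\tau=0$ when $q_\tau=0$.

For $F\colon\Z\to\Z$, put $F''(\tau)=F(\tau-1)-2F(\tau)+F(\tau+1)$. Then $\Delta_C(F\circ h)(z_\tau)=q_\tau F''(\tau)$, and
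\begin{equation}\label{eq:cable}
\Delta_M(F\circ h)=\Delta_C(F\circ h)|_B+\sum_\tau F''(\tau)P_\tau.
\end{equation}
Indeed, \eqref{eq:cable} holds for affine $F$ and for $F=\max(\cdot,\tau)$, and these span all functions on a finite interval.

For a divisor $D$ on $G_{M,h}$, let $\pi(D)$ be the divisor on $G$ obtained by removing the chips from the vertices $z_\tau$ and adding $\lfloor D(z_\tau)/q_\tau\rfloor P_\tau$ for each $\tau$ with $q_\tau>0$. If $D$ is effective, then $\pi(D)$ is effective, has no larger degree, and agrees with $D$ outside $M$. Now let $D$ be a solution and let $f$ be valid for $D$. By Lemma \ref{lem:basic}, $f(v)=f(z_{h(v)})$ for $v\in B$, so $f=F\circ h$ on $C$ for some $F$. Let $\tilde f$ equal $F\circ h$ on $M$ and $f$ on the rest of $G$. By \eqref{eq:cable}, $\pi(D+\Delta f)=\pi(D)+\Delta\tilde f$. Hence $\pi(D)$ is a solution.
\end{proof}

\subsection{Harmonic functions on wires}

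\begin{definition}
A \emph{wire} of length $N$ is a sequence of disjoint vertex sets $V_0,\dots,V_{N+1}$, called \emph{pieces}, with the following properties. Here $V[i,j]=V_i\cup\dots\cup V_j$.
\begin{itemize}
\item[(W1)] For $i\in[1,N]$, all neighbours of vertices in $V_i$ lie in $V[i-1,i+1]$.
\item[(W2)] For $i\in[0,N]$, we have $1\leq|E(V_i,V_{i+1})|\leq w$.
\item[(W3)] For $i\in[1,N]$, the set $V_i$ lies in one component of $G[V[i-1,i+1]]$.
\end{itemize}
Dropping pieces at the ends and merging consecutive pieces gives another wire, called a \emph{coarsening}.
\end{definition}

Let $f$ be harmonic on $V[i,j]$, with $1\leq i\leq j\leq N$. The sum of $f(v)-f(u)$ over the edges with $u\in V_l$ and $v\in V_{l+1}$ is the same for all $l\in[i-1,j]$. We call it the \emph{current} of $f$.

\begin{lemma}\label{lem:rigid}
Let $f$ be harmonic on $V[i,j]$ with current $c$, and with slope at most $\sigma$ on all edges that meet $V[i,j]$. Put $\nu=6w\sigma+2$.
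\begin{itemize}
\item[(a)] If $c=0$, then $f$ is constant on $V[i+\nu,j-\nu]$.
\item[(b)] If $c>0$, then $f(u)<f(v)$ whenever $u\in V_a$ and $v\in V_b$, with $a,b\in[i+\nu,j-\nu]$ and $b>a+2\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta\in\Z$ and let $A=\{v\in V[i,j]\mid f(v)>\theta\}$. Call a piece in $V[i,j]$ \emph{high} if it is contained in $A$, \emph{low} if it is disjoint from $A$, and \emph{split} otherwise. Summing $\Delta f$ over $A$ shows that at most $2w\sigma$ edges join $A$ to $V[i,j]\setminus A$. By (W3), at most $6w\sigma=\nu-2$ pieces $V_l$ with $i<l<j$ are split.

If two pieces are both high or both low, then so are all pieces between them, by the maximum principle. Suppose that $V_a$ is low and $V_b$ is high, with $a<b$. Summing $\Delta f$ over $A\cap V[a,b]$ shows that $c$ is the total slope on the edges within $V[a,b]$ that leave $A$. Such an edge exists by (W2) and (W3), so $c>0$. In the same way, a high piece before a low piece forces $c<0$.

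For (a), there is an unsplit piece on each side of $V[i+\nu,j-\nu]$. As $c=0$, they are both high or both low, and so is everything between them. This holds for every $\theta$, which proves (a).

For (b), we first show that $f(u)\leq f(v)$ if $b\geq a+\nu$. Otherwise take $\theta=f(v)$, and choose unsplit pieces before $V_a$, between $V_a$ and $V_b$, and after $V_b$. If the middle one is low, then the first is high, since $u\in A$. If the middle one is high, then the last is low, since $v\notin A$. Either way $c<0$, a contradiction. For $b>a+2\nu$ the inequality is strict, because $f$ increases along some edge from $V_{a+\nu}$ to $V_{a+\nu+1}$.
\end{proof}

\begin{definition}
A function is \emph{tame} on a set $U$ if it is harmonic on $U$ and has slope at most $2k$ on all edges that meet $U$. A \emph{uniform wire} is a wire together with a function $h$, tame on $V[0,N+1]$ and with current $c$, such that the following hold.
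\begin{itemize}
\item[(U1)] Either $h=0$, or $c>0$ and $h(u)<h(v)$ for all $u\in V_a$, $v\in V_b$ with $b\geq a+2$.
\item[(U2)] If $1\leq i\leq j\leq N$ and $f$ is tame on $V[i-1,j+1]$, then $f=\lambda h+\kappa$ on $V[i,j]$ for some $\lambda,\kappa\in\Z$.
\end{itemize}
\end{definition}

A coarsening of a uniform wire is uniform, with the same $h$.

\begin{lemma}\label{lem:uniform}
For every $N$ there is an $N'$, computable from $N$ and $k$, such that each wire of length $N'$ has a uniform coarsening of length $N$.
\end{lemma}

\begin{proof}
Let $\sigma=8k^2w$ and $\nu=6w\sigma+2$. Colour each pair $a<b$ in $[1,N']$ by the least positive current of a function that is tame on $V[a,b-1]$, or by $0$ if there is none. The colours lie in $[0,2kw]$. By Ramsey's theorem, for large $N'$ there are indices $a_{-1}<a_0<\dots<a_{N+3}$, more than $2\nu$ apart, all of whose pairs have the same colour $c$. The new pieces are $V'_i=V[a_i,a_{i+1}-1]$ for $i\in[0,N+1]$. Let $h$ be tame on $V[a_{-1},a_{N+3}-1]$ with current $c$, taking $h=0$ if $c=0$. Then (U1) follows from Lemma \ref{lem:rigid}(b).

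Let $f$ be tame on $V'[i-1,j+1]$ with current $c'$. If $c=0$, then $c'=0$, since $-f$ is also tame, and Lemma \ref{lem:rigid}(a) gives (U2). If $c>0$, then $cf-c'h$ has current zero and slopes at most $\sigma$. By Lemma \ref{lem:rigid}(a), $f-(c'/c)h$ is constant on $V'[i,j]$ together with its neighbours. It follows that $f-\lfloor c'/c\rfloor h$ is tame on $V'[i,j]$. Its current lies in $[0,c-1]$, and so is zero by the choice of $c$. Thus $c'/c$ is an integer, which gives (U2).
\end{proof}

\paragraph*{Transitions and packets}
Consider a uniform wire with $N\geq7$, and let $1\leq a\leq b\leq N$. A \emph{transition on $[a,b]$ of type} $(p,s)\in\Z^2$ is a function $g$ on $V[0,N+1]$ such that
\[ g=0\ \text{ on }V[0,a],\qquad g=ph-s\ \text{ on }V[b,N+1].\]
If $h=0$, we require $p=0$. Let $\partial g$ be the divisor that equals $\Delta g$ on $V[1,N]$ and is zero elsewhere. It is supported on $V[a,b]$.

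If $g$ has type $(0,0)$, then its extension by zero to $G$ satisfies $\Delta g=\partial g$. So the equivalence class of $\partial g$ depends only on the type of $g$. We denote this class by $\cl{p,s}$. It is additive in $(p,s)$ and is not changed by coarsening. For transitions with $p=0$, Lemma \ref{lem:basic} applies with $\partial$ in place of $\Delta$, in the graph formed by the edges that meet $V[1,N]$.

Sum $\Delta g$, and then $h\Delta g-g\Delta h$, over $V[1,N]$. Only the edges from $V_N$ to $V_{N+1}$ contribute, and we find
\begin{equation}\label{eq:green}
\deg\partial g=cp,\qquad \sum_v\partial g(v)\,h(v)=cs.
\end{equation}

Let $H[a,b]$ be the interval from the minimum to the maximum of $h$ on $V[a,b]$, and let $pH[a,b]$ be the set of sums of $p$ of its elements, with repetition. Suppose that $c>0$ and $3\leq a\leq b\leq N-2$. For $\tau\in H[a,b]$, the function $\max(h-\tau,0)$ is a transition on $[a-2,b+2]$ of type $(1,\tau)$, by (U1). Its divisor $K_\tau$ is effective of degree $c$. We call it the \emph{packet} at \emph{level} $\tau$. By additivity, $\cl{p,s}$ is then defined for all $p$ and $s$. If $g$ is a transition on $[a,b]$ of type $(p,s)$ with $\partial g\geq0$, then $s\in pH[a,b]$ by \eqref{eq:green}. So $\partial g$ is equivalent to a sum of $p$ packets with levels in $H[a,b]$.

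\paragraph*{Cutting out a transition}
Let $D$ and $D'=D+\Delta f$ be effective of degree at most $k$. Call $a\in[3,N-2]$ \emph{quiet} if neither divisor has chips on $V[a-2,a+2]$. Put $\gamma=5k+5$. Among any $\gamma$ consecutive pieces of $V[1,N]$ without chips of $D$, one has a quiet index, because each chip of $D'$ excludes at most five indices.

Let $a<b$ be quiet. By Lemma \ref{lem:basic} and (U2), $f=\lambda h+\kappa$ on $V[a-1,a+1]$, and a similar formula holds on $V[b-1,b+1]$. Hence the restriction of $f-\lambda h-\kappa$ to $V[a-1,b+1]$ extends to a transition $g$ on $[a,b]$, and
\begin{equation}\label{eq:cut}
\partial g=(D'-D)|_{V[a,b]}.
\end{equation}

\subsection{Shortening a wire}
This subsection proves the main step towards Theorem \ref{thm:dgon}.

\begin{proposition}\label{prop:wire}
There is a bounded number $N_0$ with the following property. In any wire of length $N_0$ in an instance $(G,S)$, one can choose a piece $P$, a function $h$ that is tame on $P$, and a set $U$ with $P\subseteq U\subseteq V[1,N_0]$, such that $(G,S)$ is equivalent to $(G_{M,h},S\setminus U)$ for every non-empty $M\subseteq P$. The choice depends only on the pieces, the edges among them, and the targets in them.
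\end{proposition}

\paragraph*{Demands}
First pass to a long uniform coarsening, using Lemma \ref{lem:uniform}. Let $v\in V_l$ be a target with $\gamma+3\leq l\leq N-\gamma-2$. Its \emph{demand} $p(v)$ is the least $p$ for which there is a transition $g$ on $[l-\gamma,l+\gamma]$, of some type $(p,s)$, with $\partial g\geq v$ and $cp\leq k$. If there is none, $p(v)=\infty$. By \eqref{eq:green}, a finite demand lies in $[1,k]$ and forces $c>0$.

Suppose that $D$ is effective of degree at most $k$, has no chips on $V[l-\gamma,l+\gamma]$, and is equivalent to $D'\geq v$. Choose quiet indices in $[l-\gamma,l-1]$ and in $[l+1,l+\gamma]$. By \eqref{eq:cut}, we get a transition $g$ with $v\leq\partial g\leq D'$. So $p(v)$ is finite, and $\partial g$ is equivalent to a sum of at least $p(v)$ packets with levels in $H[l-\gamma,l+\gamma]$. Therefore $D-\cl{p(v),s}\succeq0$ for some $s\in p(v)H[l-\gamma,l+\gamma]$.

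Colour each pair $a<b$ in $[\gamma+3,N-\gamma-2]$ by the largest demand of a target in $V[a,b-1]$, or by $0$ if there is no such target. By Ramsey's theorem, there is a long coarsening in which every piece consists of at least $\gamma$ old pieces, and all pieces have the same largest demand $p^*\in[0,k]\cup\{\infty\}$. \emph{From here on, the notation refers to this coarsening.} For each $l\in[1,N]$, we have the following.
\begin{itemize}
\item[(D1)] If $p^*$ is finite and $v\in V_l$ is a target, then $\cl{p^*,s}-v\succeq0$ for some $s\in p^*H[l-1,l+1]$.
\item[(D2)] Suppose that $p^*>0$, and that an effective divisor $D$ of degree at most $k$ has no chips on $V[l-1,l+1]$ and reaches all targets in $V_l$. Then $p^*$ is finite, $c>0$, and $D-\cl{p^*,s}\succeq0$ for some $s\in p^*H[l-1,l+1]$.
\end{itemize}
For (D1), add $p^*-p(v)$ packets at level $h(v)$ to the divisor in the definition of $p(v)$. For (D2), apply the preceding paragraph to a target of demand $p^*$.

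\paragraph*{Choice of a zone}
We take $N_0$ so large that $[5,N-4]$ contains $(2k+1)^2+k+2$ disjoint intervals with $2(k+4)\gamma+1$ elements each. Fix such intervals and call them \emph{zones}. The \emph{height} of a zone $[a,b]$ is $\max H[a,b]-\min H[a,b]$. For $d\in[0,k]$, its \emph{$d$-slack} is the largest $s$ for which there are an effective divisor $E$ of degree at most $d$ on $V[a,b]$ and a transition $g$ on $[a,b]$ of type $(0,s)$ with $E+\partial g\geq0$. This is finite, since such a $g$ has slopes at most $k$.

Mark $(2k+1)^2$ zones of largest height, and for each $d\in[0,k]$ one zone of largest $d$-slack. Let $Z$ be an unmarked zone, with centre $o$ and height $\eta$. Put
\[ U_i=V[o-i\gamma,o+i\gamma],\qquad U=U_{k+2},\]
and let $P$ be any piece of the original wire that is contained in $V_o$.

\paragraph*{The targets in $U$ can be dropped}
We need an interpolation property.

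\begin{claim}\label{cl:inter}
Let $c>0$ and $0\leq L\leq k\eta$. Let $Q$ and $Q'$ be effective of degree at most $k-c$, with $Q'\sim Q-\cl{0,L}$. Then $Q-\cl{0,t}\succeq0$ for all $t\in[0,L]$.
\end{claim}

\begin{proof}
Divide the zones marked for their height, from left to right, into $2k+1$ runs of $2k+1$ zones. One of the runs spans an interval $[a,b]$ such that $Q+Q'$ has no chips on $V[a,b]$. By (U1), the ranges of $h$ on the $k$ even-numbered zones of this run are disjoint. So $H[a+4,b-4]$ contains an interval $[x,x+L]$. The packets with levels in this interval are supported on $V[a+2,b-2]$. We have to show that $Q+K_x-K_{x+t}\succeq0$.

Choose $f$ with $Q+K_x+\Delta f=Q'+K_{x+L}$. The transition
\[ g=\max(h-x,0)-\max(h-x-L,0)\]
satisfies $K_{x+L}+\partial g=K_x$. By Lemma \ref{lem:basic}, $f$ and $g$ have slopes at most $k$, so $f+g$ is tame on $V[a,b]$. By (U2), $f=F\circ h$ on $V[a+1,b-1]$, where, for some integer $\lambda$, the function $F$ has increments $\lambda-1$ on $[x,x+L]$ and increments $\lambda$ elsewhere.

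If $\lambda\leq0$, then $F$ is non-increasing. Let $f'=\max(f,F(x+t))$. On $V[a+1,b-1]$, up to a constant,
\[ f'=\lambda h-\max(h-x,0)+(1-\lambda)\max(h-x-t,0).\]
The divisor $Q+K_x+\Delta f'$ is effective by Lemma \ref{lem:basic}, and equals $(1-\lambda)K_{x+t}$ on $V[a+2,b-2]$. So it is at least $K_{x+t}$.

If $\lambda\geq1$, then $F$ is non-decreasing. Let $f'=\max(f,F(x+L))$, which equals $F(x+L)+\lambda\max(h-x-L,0)$ on $V[a+1,b-1]$. In the same way,
\[ Q+K_x+\Delta f'\geq K_x+K_{x+L}\sim K_{x+t}+K_{x+L-t}.\qedhere\]
\end{proof}

\begin{claim}\label{cl:drop}
The instances $(G,S)$ and $(G,S\setminus U)$ have the same solutions.
\end{claim}

\begin{proof}
We use Lemma \ref{lem:targets}. Let $D$ be effective of degree at most $k$ and reach $S\setminus U$, and let $v\in V_j\subseteq U$ be a target. Then $p^*>0$. The zone $Z$ has $2\gamma$ pieces on each side of $U$. Among the outermost $2\gamma-2$ of them, on either side, there are three consecutive pieces without chips of $D$. Apply (D2) to the two triples and (D1) to $v$. This gives integers $s_1$, $s_2$ and $s$ with
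\[ D-\cl{p^*,s_1}\succeq0,\qquad D-\cl{p^*,s_2}\succeq0,\qquad \cl{p^*,s}-v\succeq0.\]
By (U1), $s_1\leq s\leq s_2\leq s_1+k\eta$. Apply Claim \ref{cl:inter} to effective representatives of the first two classes, with $L=s_2-s_1$ and $t=s-s_1$. We get $D-\cl{p^*,s}\succeq0$, so $D$ reaches $v$.
\end{proof}

\paragraph*{The chips in $V_o$ can be relocated}
The next claim separates the arrival of packets from the moves of chips that are already present.

\begin{claim}\label{cl:split}
Let $g$ be a transition on $[a,b]\subseteq Z$ of type $(p,s)$ with $p\geq0$. Let $E$ and $E+\partial g$ be effective. Then we can write $s=s_1+s_2$ in such a way that
\begin{itemize}
\item some transition $g_1$ on $[a,b]$ of type $(0,s_1)$ satisfies $E+\partial g_1\geq0$, and
\item $g_2=\max(ph-s_2,0)$ is a transition of type $(p,s_2)$, with $\partial g_2\geq0$.
\end{itemize}
\end{claim}

\begin{proof}
If $p=0$, take $s_2=0$ and $g_1=g$. Let $p>0$, so that $c>0$. Choose values $\tau$ and $\tau'$ of $h$ on $V_{a-2}$ and $V_{b+2}$, and let $s_2$ be the element of $[p\tau,p\tau']$ nearest to $s$. Then $g_2$ is as required, by (U1) and \eqref{eq:max}. If $s_1=0$, take $g_1=0$.

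If $s_1<0$, then $s_2=p\tau$, and $g_2=ph-s_2$ on $V[a,N+1]$. So $g-g_2=-s_1>0$ on $V[b,N+1]$. On $V[0,a]$, which contains the support of $\partial g_2$, we have $g-g_2\leq0$. Put $\theta=0$.

If $s_1>0$, then $s_2=p\tau'$, and $g_2=0$ on $V[0,b]$. So $g-g_2=0$ on $V[0,a]$. On $V[b,N+1]$, which contains the support of $\partial g_2$, we have $g-g_2\leq-s_1$. Put $\theta=-s_1$.

In both cases, $g_1=\max(g-g_2,\theta)$ is a transition on $[a,b]$ of type $(0,s_1)$. At vertices where $g-g_2>\theta$, the divisor $\partial g_2$ vanishes, and \eqref{eq:max} gives $\partial g_1\geq\partial g$. At the other vertices it gives $\partial g_1\geq0$. Hence $E+\partial g_1\geq0$.
\end{proof}

\begin{claim}\label{cl:normal}
If $(G,S\setminus U)$ has a solution, then it has a solution $D^*$ without chips on $V_o$ and with the following property. For each effective $A$ of degree $r$ on $S\setminus U$, there is a function $f^*$ with $D^*+\Delta f^*\geq A$ such that $f^*=F\circ h$ on $V[o-1,o+1]$ for a convex function $F\colon\Z\to\Z$.
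\end{claim}

\begin{proof}
Let $D$ be a solution. For $i\in[1,k+2]$, let $n_i$ be the least number of chips on $U_i$ of an effective divisor equivalent to $D$. These numbers are non-decreasing and lie in $[0,k]$, so $n_i=n_{i+1}=:d$ for some $i$. Replace $D$ by an equivalent effective divisor with $d$ chips on $U_{i+1}$. All these chips lie on $U_i$. Let $E=D|_{U_i}$.

Consider all transitions $g$ on $Z$ that have a type $(0,s)$ and satisfy $E+\partial g\geq0$. Let $\alpha\leq0$ and $\beta\geq0$ be the least and greatest values of $s$, attained by $g_\alpha$ and $g_\beta$. The divisor $E+\partial g_\alpha$ and the transition $g_\beta-g_\alpha$ show that the $d$-slack of $Z$ is at least $\beta-\alpha$. The same then holds for the zone $Z^*\neq Z$ that was marked for $d$. Let $E^\circ$ and $g^\circ$ attain the $d$-slack of $Z^*$, and put
\[ E^*=E^\circ+\partial\max(g^\circ,\alpha),\qquad g^*_s=\max(g^\circ,\alpha-s)-\max(g^\circ,\alpha)\quad\text{for }s\in[\alpha,\beta].\]
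Then $g_s^*$ is a transition on $Z^*$ of type $(0,s)$. By Lemma \ref{lem:basic}, $E^*$ and $E^*+\partial g^*_s$ are effective. The divisor $D^*=D-E+E^*$ is effective, has degree at most $k$, and has no chips on $V_o$.

Given $A$, choose $f$ with $D'=D+\Delta f\geq A$. There are quiet indices $a<b$ in the left and right parts of $U_{i+1}\setminus U_i$. Let $g$ be the transition from \eqref{eq:cut}, of type $(p,s)$, so that $E+\partial g=D'|_{V[a,b]}$. As $D'$ has at least $n_i=d$ chips on $U_i$, we have $\deg\partial g\geq0$, and hence $p\geq0$. Take $s_1$, $s_2$ and $g_2$ from Claim \ref{cl:split}. Then $s_1\in[\alpha,\beta]$.

The transition $g_2+g^*_{s_1}-g$ has type $(0,0)$. Extend it by zero to $G$, and add it to $f$ to obtain $f^*$. Since $A$ has no chips on $V[a,b]\subseteq U$,
\[ D^*+\Delta f^*=\bigl(D'-D'|_{V[a,b]}\bigr)+\partial g_2+\bigl(E^*+\partial g^*_{s_1}\bigr)\geq A.\]
On $V[a,b]$, the function $f-g$ is affine in $h$, the function $g^*_{s_1}$ is constant, and $g_2$ is convex in $h$. So $f^*$ has the required form.
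\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wire}]
The choices above depend only on the wire and its targets. By Lemma \ref{lem:cable} and Claim \ref{cl:drop}, a solution of $(G_{M,h},S\setminus U)$ yields a solution of $(G,S)$.

Conversely, if $(G,S)$ has a solution, take $D^*$ from Claim \ref{cl:normal}. It has no chips on $M$, so it is also a divisor on $G_{M,h}$. Transfer each $f^*$ to $G_{M,h}$ by using $F\circ h$ on the cable. Outside the cable, $\Delta f^*$ does not change. On the cable $\Delta f^*\geq0$, because $h$ is harmonic there and $F$ is convex. So $D^*$ is a solution of $(G_{M,h},S\setminus U)$.
\end{proof}

\section{An algorithm for {\sc Divisor Existence}}\label{sec:alg}

\subsection{Finding wires}

\begin{definition}
A \emph{decomposition} of $G$ is a partition of $V(G)$ into non-empty \emph{bags} $X_t$, indexed by the nodes of a rooted tree, with the following properties. Each edge lies within a bag or joins a bag to the bag of an ancestor. For each node $t$, the union $R_t$ of the bags in the subtree of $t$ is connected, and $|\delta(R_t)|\leq w$.
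\end{definition}

The next proof follows the pattern of the construction of tree partitions in \cite{BGJ}.

\begin{lemma}\label{lem:decomp}
In FPT time, one can either conclude that $\dgon(G)>k$, or find a decomposition with bags of size at most $w$.
\end{lemma}

\begin{proof}
Suppose that $\dgon(G)\leq k$. Call two vertices related if they are equal or are joined by $k+1$ edge-disjoint paths. By Menger's theorem this is an equivalence relation, computable by maximum flows. By Theorem \ref{thm:sn}, the class $\bar x$ of a vertex $x$ has at most $k$ elements.

We show that a component $C$ of $G-\bar x$ has at most $k^3$ edges to $x$. Take a rooted spanning tree of $C$, and attach a new leaf for each edge from $C$ to $x$, at its end in $C$. Let $y$ be a lowest vertex with more than $k$ new leaves below it. As $y\notin\bar x$, at most $k$ children of $y$ have a new leaf in their subtree. So there are at most $k^2$ new leaves below $y$. Cut off the subtree of $y$, and repeat. With more than $k^3$ new leaves, we would find $k$ disjoint connected subsets of $C$, each with more than $k$ edges to $x$. Together with $\{x\}$, these contradict Theorem \ref{thm:sn}. It follows that $C$ has at most $k^4$ edges to $\bar x$.

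We build the decomposition from the root down, starting with $R=V(G)$. Let $R$ be connected with $|\delta(R)|\leq w$. By Theorem \ref{thm:tw}, $G[R]$ has a tree decomposition of width at most $k$. One of its non-empty bags $X'$ is a balanced separator, in the sense that each component of $G[R\setminus X']$ meets at most $w/2$ edges of $\delta(R)$. Take the bag $X=R\cap\bigcup_{x\in X'}\bar x$, of size at most $k(k+1)\leq w$. Each component $C$ of $G[R\setminus X]$ satisfies $|\delta(C)|\leq w/2+(k+1)k^4=w$, and we continue with these components as the children. If any of the asserted bounds fails during the construction, then $\dgon(G)>k$.
\end{proof}

\begin{lemma}\label{lem:strip}
For every $N$ there is an $N'$, computable from $N$ and $k$, with the following property. Each descending path with $N'$ nodes in a decomposition contains nodes $t_0,\dots,t_{N+2}$, in this order, for which there are at most $2w$ wires of length $N$, with no edges between them, whose $i$-th pieces partition the \emph{layer} $L_i=R_{t_i}\setminus R_{t_{i+1}}$ for each $i\in[0,N+1]$.
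\end{lemma}

\begin{proof}
For $s$ above $t$ on the path, colour the pair by three numbers in $[0,w]$. The first is $|\delta(R_s)\cap\delta(R_t)|$. The other two are the numbers of components of $G[R_s\setminus R_t]$ that meet an edge of $\delta(R_s)$, respectively of $\delta(R_t)$. By Ramsey's theorem, there are nodes $t_0,\dots,t_n$, with $n$ as large as we like, all of whose pairs have the same colour. Put $\delta_i=\delta(R_{t_i})$ and $J=G[L_0\cup\dots\cup L_{n-1}]$.

The inclusion $\delta_0\cap\delta_n\subseteq\delta_i\cap\delta_{i+1}$ is an equality, so no edge in $\delta_i\cap\delta_{i+1}$ has an end in $J$. Thus edges of $J$ lie within a layer or join consecutive layers, and only the first and last layers have neighbours outside $J$.

Let $0<i<n-1$. By the third number in the colour, two ends of edges of $\delta_i$ that are connected in $G[L_0\cup\dots\cup L_{i-1}]$ are already connected in $G[L_{i-1}]$. By the second, the corresponding statement holds for $\delta_{i+1}$ and $L_{i+1}$. So vertices of $L_i$ that are connected in $J$ are connected in $G[L_{i-1}\cup L_i\cup L_{i+1}]$.

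As $G$ is connected, $J$ has at most $2w$ components. Each meets an interval of layers. For large $n$, there are $N+2$ consecutive layers such that each component meets all or none of them. The components that meet them give the wires, after renumbering.
\end{proof}

\subsection{Computing with long paths}
A \emph{rope} of length $\ell$ and multiplicity $\mu$ is a path of $\ell$ steps, each consisting of $\mu$ parallel edges, whose inner vertices meet no other edges. We store a graph as a set of \emph{main vertices} joined by ropes, with lengths and multiplicities in binary. All edges between two main vertices form one rope of length one. Targets will always be main vertices.

In a cable, we take as main vertices the set $B$ and those $z_\tau$ for which $\tau$ is within distance one of a value of $h$ on $B$. This gives at most $4|B|$ main vertices. The other vertices are the inner vertices of at most $|B|$ ropes.

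\begin{lemma}\label{lem:ilp}
Consider a graph with boundedly many main vertices and ropes, and let $q$ be bounded. Suppose we ask for effective divisors $D,D_1,\dots,D_q$ of degree at most $k$ and functions $f_1,\dots,f_q$ such that $D+\Delta f_j=D_j$ outside a given set of main vertices. We allow upper bounds on the degrees and on the number of chips inside each rope, as well as linear constraints and a linear objective in the values at the main vertices. This problem can be solved in FPT time.
\end{lemma}

\begin{proof}
At an inner vertex of a rope of multiplicity $\mu$, the values of $D,D_1,\dots,D_q$ are congruent modulo $\mu$. Subtracting the common remainder violates no constraint. So we may assume that the chips inside the rope come in groups of $\mu$, and we try all possibilities for the numbers of groups.

Number the vertices of a rope $0,\dots,\ell$. Let $x_1,\dots,x_a$ and $y_1,\dots,y_b$ in $[1,\ell-1]$ be the positions of the groups of $D$ and $D_j$, and put $\lambda=f_j(1)-f_j(0)$. The equations at the inner vertices then determine $f_j$ on the rope from $f_j(0)$, and give
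\[ f_j(\ell)=f_j(0)+\lambda\ell+\sum_i(\ell-y_i)-\sum_i(\ell-x_i),\qquad f_j(\ell)-f_j(\ell-1)=\lambda+b-a.\]
We obtain an integer linear program in boundedly many variables: the positions, the numbers $\lambda$, and the values at the main vertices.
\end{proof}

Lemma \ref{lem:ilp} covers all the computations in Section \ref{sec:transform}, provided the component or wire in question has boundedly many main vertices and ropes, and each rope of length more than one lies within a piece. Signatures and slacks are of the stated form. For tame functions take $D=D_1=0$, and for demands take $D=0$ and try each $p$. Here we use that a function is linear on a rope without chips, so that its slopes and values there are controlled by the values at the two ends. The sets given by Ramsey's theorem are found by exhaustive search. Heights, cables and the divisors $P_\tau$ are read off from $h$.

\subsection{Wrap-up}

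\begin{proof}[Proof of Theorem \ref{thm:dgon}]
Apply Lemma \ref{lem:decomp}, and reject if $\dgon(G)>k$. Otherwise, start with all vertices as main vertices and as targets. We maintain an equivalent instance with a decomposition such that every rope of length more than one lies within a bag, and every bag contains at most $8w$ main vertices and at most $2w$ such ropes.

Call a node \emph{large} if it has more than $b_1$ children or is the top of a descending path with $b_2$ nodes, where the bounded numbers $b_1$ and $b_2$ are specified below. While there is a large node, choose a lowest one, $t$. The subtree of each child of $t$ has bounded size.

\emph{Case 1: $t$ has more than $b_1$ children.} For all but at most $w$ children $u$, the neighbours of $R_u$ form a set $Y$ of main vertices in $X_t$, and $R_u$ is a component of $G-Y$. There are boundedly many pairs of a set $Y$ and a signature. We take $b_1$ so large that $k+2$ children have the same pair, and delete one of them with its subtree, by Lemma \ref{lem:parallel}. The remaining sets $R_s$ stay connected, since another child has the same neighbours.

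\emph{Case 2: $t$ has at most $b_1$ children.} Now the whole subtree of $t$ has bounded size. We take $b_2$ so large that Lemma \ref{lem:strip} gives $2(N_0+2)^{2w}$ layers. Merge them into $N_0+2$ groups of equally many consecutive layers, and apply Proposition \ref{prop:wire} to the first wire. This selects a group. Divide that group into $N_0+2$ smaller groups, apply the proposition to the second wire, and so on. After the last wire, the selected group still has at least two layers. Its union $M$ has the form $R_s\setminus R_{s'}$ and consists of at least two bags.

For each wire in turn, replace its part of $M$ by a cable, and drop targets as the proposition prescribes. Each replacement leaves the other wires and their targets intact, so all these instances are equivalent. Put all the cables in one bag at $s$, with $s'$ as its only child. The edges of $\delta(M)$ are unchanged, and the cables preserve connectivity, so we again have a decomposition. As $|\delta(M)|\leq2w$, the new bag has at most $8w$ main vertices and at most $2w$ ropes of length more than one.

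Both cases decrease the number of nodes, so there are at most $|V(G)|$ rounds. A round multiplies the number of vertices of the represented graph by at most a bounded factor, because each function $h$ has slopes at most $2k$. So all numbers have at most $\xi(k)|G|$ bits, and by Lemma \ref{lem:ilp} each round takes time $\xi(k)|G|^{O(1)}$.

When no node is large, there are boundedly many main vertices, ropes and targets. We solve this instance by Lemma \ref{lem:ilp}, with one divisor $D_j\geq A$ for each effective $A$ of degree $r$ on the targets. If it has a solution, Lemmas \ref{lem:parallel} and \ref{lem:cable} and Claim \ref{cl:drop} carry it back to the input graph.
\end{proof}

\paragraph*{Metric graphs}
Let $G^{(N)}$ be obtained by dividing each edge of $G$ into $N$ edges. Van Dobben de Bruyn, Smit and van der Wegen \cite{DSW} showed that the gonality of the metric graph of $G$ is attained on some $G^{(N)}$, with a bound on $N$ that depends on the size of $G$. We need an $N$ that depends only on $k$.

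\begin{proof}[Proof of Corollary \ref{cor:metric}]
After doubling all lengths and subdividing, the metric graph $\Gamma$ is given by a loopless graph $G$ with unit lengths. A divisor $D$ on $\Gamma$ has rank at least $r$ as soon as $D-A\succeq0$ for all effective $A$ of degree $r$ on $V(G)$ \cite[Thm.\ 1.6]{Luo}. A divisor on $G^{(N)}$ has the same rank on $G^{(N)}$ as on $\Gamma$ \cite[Thm.\ 1.3]{HKN}. Moreover, a divisor on $\Gamma$ is equivalent to zero exactly when it is the boundary of an integer combination of directed segments whose total signed length along every cycle is zero. The coefficients are the slopes of the corresponding piecewise linear function.

Suppose that $D=x_1+\dots+x_k$ has rank at least $r$ on $\Gamma$. For each $A$, choose points with $D\sim A+y_1+\dots+y_{k-r}$. Fix a directed edge through each $x_i$ and $y_j$, and identify these points with real coordinates between $0$ and $1$. The combination of segments that witnesses the equivalence consists of an integer combination of whole edges, together with one initial segment, with a sign, for each $x_i$ and each $y_j$. The cycle conditions are thus linear equations in the $x_i$ and $y_j$, with coefficients $0,\pm1$ and integer constants of absolute value at most $2k$. Every solution in the unit cube gives an equivalence of the same form.

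There are only boundedly many such systems of equations. Project their solution sets in the cube to the coordinates $x_i$, and intersect over all $A$. The result is a non-empty rational polytope from a finite list that is computable from $k$, and each of its points is a divisor of rank at least $r$. Choose a rational point in each non-empty polytope of the list, and let $N$ be a common denominator of these points. Then $\Gamma$ has a divisor of degree $k$ and rank at least $r$ if and only if $G^{(N)}$ has one, and Theorem \ref{thm:dgon} applies.
\end{proof}

\section{Conclusion}
Stable gonality and divisorial gonality are both fixed parameter tractable, and in each case an optimal witness can be constructed. We end with some questions that our methods leave open.

\begin{enumerate}
\item The function $\xi$ comes from Courcelle's theorem and from repeated use of Ramsey's theorem, and grows very fast. Can either problem be solved in time $2^{k^{O(1)}}|G|^{O(1)}$?
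\item For fixed $k$, can {\sc Divisor Existence} be solved in linear time?
\item Can either gonality be approximated in polynomial time, within a factor that is polynomial in the optimum?
\item Is it FPT to decide whether a metric graph with prescribed edge lengths has, after attaching trees, a finite harmonic morphism of degree at most $k$ to a tree?
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{ALS} S.~Arnborg, J.~Lagergren, D.~Seese. Easy problems for tree-decomposable graphs. \emph{J.\ Algorithms} 12, 1991.
\bibitem{Baker} M.~Baker. Specialization of linear systems from curves to graphs. \emph{Algebra Number Theory} 2, 2008.
\bibitem{BN} M.~Baker, S.~Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph. \emph{Adv.\ Math.} 215, 2007.
\bibitem{BBCW} J.~M.~Bodewes, H.~L.~Bodlaender, G.~Cornelissen, M.~van der Wegen. Recognizing hyperelliptic graphs in polynomial time. arXiv:1706.05670.
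\bibitem{Bod} H.~L.~Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J.\ Comput.} 25, 1996.
\bibitem{BF} H.~L.~Bodlaender, B.~van Antwerpen-de Fluiter. Reduction algorithms for graphs of small treewidth. \emph{Inform.\ and Comput.} 167, 2001.
\bibitem{BCW} H.~L.~Bodlaender, G.~Cornelissen, M.~van der Wegen. Problems hard for treewidth but easy for stable gonality. arXiv:2202.06838.
\bibitem{BGJ} H.~L.~Bodlaender, C.~Groenland, H.~Jacob. On the parameterized complexity of computing tree-partitions. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 26(3), 2024.
\bibitem{BWZ} H.~L.~Bodlaender, M.~van der Wegen, T.~C.~van der Zanden. Stable divisorial gonality is in NP. arXiv:1808.06921.
\bibitem{CKK} G.~Cornelissen, F.~Kato, J.~Kool. A combinatorial Li--Yau inequality and rational points on curves. \emph{Math.\ Ann.} 361, 2015.
\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform.\ and Comput.} 85, 1990.
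\bibitem{DG} J.~van Dobben de Bruyn, D.~Gijswijt. Treewidth is a lower bound on graph gonality. \emph{Algebr.\ Comb.} 3, 2020.
\bibitem{DSW} J.~van Dobben de Bruyn, H.~Smit, M.~van der Wegen. Discrete and metric divisorial gonality can be different. arXiv:2106.12568.
\bibitem{GSW} D.~Gijswijt, H.~Smit, M.~van der Wegen. Computing graph gonality is hard. \emph{Discrete Appl.\ Math.} 287, 2020.
\bibitem{GW} R.~Groot Koerkamp, M.~van der Wegen. Stable gonality is computable. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 21(1), 2019.
\bibitem{HJJS} M.~Harp, E.~Jackson, D.~Jensen, N.~Speeter. A new lower bound on graph gonality. arXiv:2006.01020.
\bibitem{HKN} J.~Hladk\'y, D.~Kr\'al', S.~Norine. Rank of divisors on tropical curves. \emph{J.\ Combin.\ Theory Ser.\ A} 120, 2013.
\bibitem{Len} H.~W.~Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math.\ Oper.\ Res.} 8, 1983.
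\bibitem{Luo} Y.~Luo. Rank-determining sets of metric graphs. \emph{J.\ Combin.\ Theory Ser.\ A} 118, 2011.
\bibitem{MNP} M.-E.~Messinger, R.~J.~Nowakowski, P.~Pra{\l}at. Cleaning a network with brushes. \emph{Theoret.\ Comput.\ Sci.} 399, 2008.
\bibitem{MT} R.~Morrison, L.~Tolley. Computing higher graph gonality is hard. arXiv:2208.03573.
\end{thebibliography}

\end{document}
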